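\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ptlog}{\mathrm{pt}_{log}}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\comm}{\mathtt{Comm}}
\newcommand{\LogSch}{\mathtt{LogSch}}
\newcommand{\Fun}{\mathrm{Fun}}

\title{Little disks over a logarithmic base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vaintrob's theorem that the log motivic Galois group acts on the operad of chains on little disks, and of its geometric core, the existence of a model for framed little disks in log schemes. Our model is a functor defined by three axioms, and its composition maps are monomials. It is defined over $\zz$, is strictly unital, and includes arity zero. One induction shows that it is representable, and a convexity argument compares its analytification with framed little disks. The proof uses no moduli of curves and no earlier comparison theorem between operads.
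\end{abstract}

\tableofcontents

\section{Introduction}

The operad $LD$ of \emph{little disks} governs double loop spaces \cite{may}. Its $n$th space has the homotopy type of the variety $\conf_n$ of $n$ distinct points on the affine line, so its chains in each arity carry all the symmetries of the cohomology of varieties over $\qq$. Inserting one configuration into another is not a map of varieties, however, and it is not clear that these symmetries respect composition. Kontsevich \cite{kontsevich}, motivated by deformation quantization, predicted that they do.

\subsection{Logarithmic models}

In \cite{ffc}, Vaintrob showed that the operad $FLD$ of \emph{framed} little disks is equivalent to the analytification of an operad in log schemes. He deduced that the \emph{log motivic Galois group}, the automorphism group of Betti cochains on log schemes, acts on the chain operads of $FLD$ and $LD$. There are two things to do in such a proof: build the log operad, and identify its analytification with disks as an operad.

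For the first task, \cite{ffc} glues framed formal curves. The shorter construction in \cite{vaintrob} starts from the spaces $\overline{\mathcal M}_{0,n+1}$ and the formula for the normal bundles of their boundary divisors, and gives an operad without unit. Dupont, Panzer and Pym \cite{dpp} use the same moduli spaces, and reach the unframed operad by allowing \emph{virtual} morphisms. Lindstr\"om \cite{lindstrom} extends both constructions to even dimensions. Boavida de Brito, Horel and Kosanovi\'c \cite{bhk} build a related model of the configuration category from Fulton--MacPherson compactifications.

For the second task, the operadic constructions identify the analytification with an operad of real blow-ups, either that of Kimura, Stasheff and Voronov \cite{ksv} or the Fulton--MacPherson operad. The equivalence of these with disks is a further theorem; see Salvatore \cite{salvatore}, who uses the Boardman--Vogt resolution, and \cite{gs} for the framed case. Other approaches to this comparison use induction over boundary strata \cite{hoefel} or a resolution of the complete graph operad \cite{bm}.

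Here we do both tasks directly from the definition of a log structure.

\subsection{Main geometric input: differences of centers}

A framed disk is an affine map $z\mapsto a_iz+c_i$. Consider what composition does to the differences $d_{ij}=c_i-c_j$. If two disks are inserted into the same disk $i$, their difference is multiplied by $a_i$. If they are inserted into different disks $i$ and $j$, their difference is $d_{ij}$, up to an error controlled by $a_i/d_{ij}$ and $a_j/d_{ij}$. Over a log scheme we can take $a_i$ and $d_{ij}$ to be sections of the log structure, and require these ratios to vanish as functions. The error disappears, and we get an operad $P$ with monomial composition.

A point of the analytification $P^{an}$ determines a direction $\arg d_{ij}$ for each pair of indices. We match it with every configuration of actual disks in which disk $i$ lies entirely beyond disk $j$ in that direction. This relation is preserved by composition, and it is a \emph{convex} condition on centers and radii. These two observations give the comparison with $FLD$.

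\subsection{The results}

For a commutative ring or connective $E_\infty$-ring $\Lambda$, let $G(\Lambda)$ be the $\infty$-group of automorphisms of the functor $X\mapsto C^*(X^{an},\Lambda)$ from log schemes over $\qq$ to $E_\infty$-algebras over $\Lambda$. This is the group of $\Lambda$-points of the derived log motivic Galois group of \cite{ffc}.

\subsubsection{Unframed disks}

\begin{thm}[Vaintrob]\label{thm:ld}
The group $G(\Lambda)$ acts at chain level on the operad $C_*(LD,\Lambda)$, and in fact on the cooperad of $E_\infty$-algebras $C^*(LD,\Lambda)$. In arity $n$ this is its tautological action on the (co)chains of $\conf_n$.
\end{thm}

\begin{cor}\label{cor:ld}
The absolute Galois group $\Gamma_\qq$ acts at chain level on the operad $C_*(LD,\zz_\ell)$.
\end{cor}

\subsubsection{Framed disks}

\begin{thm}[Vaintrob]\label{thm:fld}
The operad $FLD$ is canonically equivalent to the analytification of an operad in log schemes. More precisely, there are a unital operad $P$ in separated fs log schemes of finite type over $\zz$ and maps of unital topological operads
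\[ FLD\longleftarrow W\longrightarrow P^{an}, \]
defined without choices, which are homotopy equivalences in every arity $n\ge0$.
\end{thm}

\begin{cor}\label{cor:fld}
At chain level, $G(\Lambda)$ acts on the operad $C_*(FLD,\Lambda)$, and $\Gamma_\qq$ acts on the operad $C_*(FLD,\zz_\ell)$.
\end{cor}

Our argument concerns these two operads. It does not reprove the results of \cite{ffc} on moduli of formal curves, or the extensions there to cyclic operads and to higher genus.

\section{Acknowledgements}

The theorems are Vaintrob's, as is the plan of recovering $LD$ as the fiber of an angle map on the framed model \cite{ffc}. He attributes a precursor of the logarithmic approach to Beilinson. Our composition formula is a logarithmic, framed version of the one for Kontsevich's operad of pairwise directions \cite{kontsevich,sinha}. Recording a degenerate configuration by its pairs and triples of points is a method developed by Sinha \cite{sinha-comp}. The charts of Section~\ref{sec:charts} are the nested-set coordinates of Fulton--MacPherson \cite{fm} and De Concini--Procesi \cite{dp}. Separation by coordinate hyperplanes underlies Berger's cell decompositions of little cubes \cite{berger}, and convex combinations of disk configurations appear in Hoefel \cite{hoefel}. What we have not found in the literature is the presentation of the log model by the axioms of Definition~\ref{def:P}, and the comparison through the operad $W$ of Definition~\ref{def:W}.

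\section{Notations and conventions}

\noindent{\bf Log schemes} are fine and saturated (fs); see \cite{ogus} for the basic notions. The log structure is written $\alpha:M\to\mathcal O$, and we regard $\mathcal O^\times$ as a subsheaf of $M$. A section $m$ is a unit exactly when $\alpha(m)$ is. We write $m\mid m'$ if $m'/m\in M^{gp}$ lies in $M$, and $m\sim m'$ if it is a unit. ``Locally'' refers to the \'etale topology. The category $\LogSch$ consists of separated fs log schemes of finite type over $\qq$. Defining $G(\Lambda)$ with a larger category gives a group which maps to ours by restriction, so the results hold for it too.

\smallskip
\noindent{\bf The log line} $\LL=(\mathbb A^1,0)^{log}$ is the monoid representing $S\mapsto\Gamma(S,M_S)$. The {\bf log point} $\ptlog\subset\LL$ represents the sections with $\alpha(m)=0$.

\smallskip
\noindent{\bf The analytification} $X^{an}$ is the Kato--Nakayama space \cite{kn} of $X_\cc$. This functor preserves finite products and open covers, takes separated log schemes to Hausdorff spaces, and gives $X(\cc)$ when the log structure is trivial. As a monoid $\LL^{an}=\rr_{\ge0}\times S^1$, extending polar coordinates on $\cc^\times$, and $\ptlog^{an}=\{0\}\times S^1$. Hence a global section $m$ of $M_X$ has a continuous argument $\arg m:X^{an}\to S^1\subset\cc$, multiplicative in $m$.

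\smallskip
\noindent{\bf Operads} are unital and indexed by finite sets, including the empty set. A map $f:J\to I$ with fibers $J_i$ gives a composition $O_I\times\prod_iO_{J_i}\to O_J$. An action of an $\infty$-group $G$ on an operad in a symmetric monoidal $\infty$-category $\mathcal C$ is a lift to an operad in $\Fun(BG,\mathcal C)$. A {\bf chain-level action} is the case where $\mathcal C$ is the $\infty$-category of $\Lambda$-modules.

\smallskip
\noindent{\bf Disks.} The space $FLD_I$ consists of tuples of maps $\varphi_i(z)=r_i\omega_iz+c_i$, for $i\in I$, where $\omega_i\in S^1$, $c_i\in\cc$ and
\[ r_i>0,\qquad |c_i|+r_i\le1,\qquad |c_i-c_j|\ge r_i+r_j\quad(i\ne j). \]
The operad structure is composition of maps. The suboperad $LD$ is given by $\omega_i=1$, so $FLD_I=LD_I\times(S^1)^I$ as a space.

\smallskip
\noindent{\bf Configurations modulo translation} form the scheme $C_I$ of families of units $(d_{ij})_{i\neq j}$ with $d_{ji}=-d_{ij}$ and $d_{ij}+d_{jk}+d_{ki}=0$. For $I$ nonempty, $\conf_I\to C_I$ is a trivial $\mathbb A^1$-bundle. The map
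\[ \kappa:FLD_I\to C_I(\cc)\times(S^1)^I,\qquad \varphi\mapsto\big((c_i-c_j),(\omega_i)\big) \]
is a homotopy equivalence. Indeed, forgetting the radii has a section and convex fibers over configurations in the open disk, and the inclusion of that disk in $\cc$ is isotopic to a homeomorphism.

\section{Log configurations}

\subsection{Triangles}

Sections of a log structure cannot be added, but we can say when three of them sum to zero.

\begin{defi}
Sections $m_1,m_2,m_3$ of $M$ form a \emph{triangle} if locally one of them, call it $m$, divides the other two and
\[ \alpha(m_1/m)+\alpha(m_2/m)+\alpha(m_3/m)=0. \]
\end{defi}

\begin{lm}\label{lm:tri}
\begin{enumerate}
\item[(a)] For any section $t$ of $M$, the triple $(m_1,m_2,m_3)$ is a triangle if and only if $(tm_1,tm_2,tm_3)$ is.
\item[(b)] A triangle satisfies $\sum\alpha(m_s)=0$. The converse holds if some $m_s$ is a unit.
\item[(c)] At any geometric point, at least two sides of a triangle divide all three.
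\end{enumerate}
\end{lm}

\begin{proof}
The definition involves only ratios, which gives (a). For (b), multiply the defining equation by $\alpha(m)$; for the converse, take $m$ to be the unit. For (c), the defining equation holds in a local ring and one of its terms is $1$, so a second term is a unit.
\end{proof}

\subsection{The operad $P$}

\begin{defi}\label{def:P}
For a finite set $I$ and a log scheme $S$, let $P_I(S)$ be the set of families of sections $a_i,d_{ij}\in\Gamma(S,M_S)$, indexed by elements and by ordered pairs of distinct elements of $I$, such that
\begin{enumerate}
\item[(P1)] $d_{ji}=-d_{ij}$ for $i\ne j$;
\item[(P2)] $(d_{ij},d_{jk},d_{ki})$ is a triangle for distinct $i,j,k$;
\item[(P3)] $d_{ij}\mid a_i$ and $\alpha(a_i/d_{ij})=0$ for $i\ne j$.
\end{enumerate}
We call the $a_i$ \emph{scales} and the $d_{ij}$ \emph{differences}.
\end{defi}

Thus $P_\emptyset$ is a point and $P_{\{1\}}=\LL$. Given $f:J\to I$, an element $(a,d)\in P_I(S)$ and elements $(a^i,d^i)\in P_{J_i}(S)$, define their composite as follows, for $j\in J_i$ and $k\in J_{i'}$:
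\begin{equation}\label{eq:comp}
\tilde a_j=a_i\,a^i_j,\qquad
\tilde d_{jk}=\begin{cases}a_i\,d^i_{jk}&\text{if }i=i',\\ d_{ii'}&\text{if }i\ne i'.\end{cases}
\end{equation}

\begin{lm}\label{lm:operad}
Formula \eqref{eq:comp} makes $P(S)$ an operad, naturally in $S$, with unit $1\in\LL(S)$.
\end{lm}

\begin{proof}
The composite satisfies (P1). It satisfies (P3) because $\tilde a_j/\tilde d_{jk}$ equals $a^i_j/d^i_{jk}$ or $(a_i/d_{ii'})a^i_j$. For (P2), three indices in different fibers give a triangle of $d$, and three indices in $J_i$ give $a_i$ times a triangle of $d^i$. If $j,k\in J_i$ and $l\in J_{i'}$ with $i'\ne i$, then
\[ (\tilde d_{jk},\tilde d_{kl},\tilde d_{lj})=d_{ii'}\cdot(e,1,-1),\qquad e=(a_i/d_{ii'})\,d^i_{jk}. \]
This is a triangle, since $\alpha(e)=0$ by (P3).

Now compose along a tree, in any order. The scale of a leaf is the product of the scales on its path from the root. The difference of two leaves is the difference at the vertex where their paths part, multiplied by the scales on the common part of the paths. This proves associativity. Equivariance and the unit axioms are immediate from \eqref{eq:comp}.
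\end{proof}

\subsection{Charts}\label{sec:charts}

\begin{prop}\label{prop:charts}
Let $n=|I|\ge2$. Then $P_I$ is represented by a separated log scheme over $\zz$, covered by finitely many open log subschemes of $\LL^{n-1}\times\ptlog^n$. In each of these charts, all the $d_{ij}$ are units exactly where all $n-1$ coordinates of $\LL^{n-1}$ are units.
\end{prop}

\begin{proof}
Let $P'_I\subset P_I$ be the subfunctor on which all $\alpha(a_i)$ vanish. It equals $P_I$ for $n\ge2$, by (P3), and $\ptlog$ for $n=1$. We prove the statement for $P'_I$ by induction on $n\ge1$. The case $n=1$ is clear, so let $n\ge2$. For a splitting $I=A\sqcup B$ into nonempty parts, define a subfunctor $P_{A|B}\subset P_I$ by the conditions
\begin{equation}\label{eq:split}
d_{ij}\mid d_{ik}\quad\text{whenever $i,j$ lie in different parts and $k\ne i$.}
\end{equation}

\emph{The $P_{A|B}$ are open.} For distinct $i,j,k$, Lemma~\ref{lm:tri}(c) shows that locally one of $d_{ij},d_{ik}$, call it $m$, divides the other. The point $[\alpha(d_{ij}/m):\alpha(d_{ik}/m)]$ of $\mathbb P^1$ is independent of the choice of $m$, and its first coordinate is invertible exactly where $d_{ij}\mid d_{ik}$. These points define a map $\rho$ from $P_I$ to a product $Y$ of projective lines, and $P_{A|B}$ is the preimage of an open subscheme $Y_{A|B}\subset Y$.

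\emph{The $P_{A|B}$ cover.} Work at a geometric point and fix $p\in I$. The $d_{pk}$ are pairwise comparable under divisibility, so one of them, $d_{pq}$, divides all the others. By Lemma~\ref{lm:tri}(c) for the indices $p,k,l$, it then divides every $d_{kl}$. Put
\[ B=\{j\ne p: d_{pj}\sim d_{pq}\},\qquad A=I\setminus B. \]
For $i\in A\setminus\{p\}$ and $j\in B$, the side $d_{pi}$ does not divide $d_{pj}$, so Lemma~\ref{lm:tri}(c) forces $d_{ij}\sim d_{pj}$. Thus $d_{ij}\sim d_{pq}$ for all $i\in A$ and $j\in B$, and \eqref{eq:split} holds.

\emph{Each $P_{A|B}$ is open in $\LL\times P'_A\times P'_B$.} Fix $p\in A$ and $q\in B$. Write $t$ for the coordinate on $\LL$, and $a',d'$ for the scales and differences on the other two factors. Define functions on the product by $z_p=1$, $z_q=0$ and
\[ z_i=1+\alpha(d'_{ip})\quad(i\in A\setminus\{p\}),\qquad z_j=\alpha(d'_{jq})\quad(j\in B\setminus\{q\}). \]
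Let $U$ be the open locus where $z_i-z_j$ is invertible for all $i\in A$, $j\in B$.

Given a point of $U$, extend $d'$ to $I$ by setting $d'_{kl}=z_k-z_l\in\mathcal O^\times$ for $k,l$ in different parts. By Lemma~\ref{lm:tri}(b) within each part, we then have $\alpha(d'_{kl})=z_k-z_l$ for all $k\ne l$. A triple of indices meeting both parts has a unit side, so it satisfies (P2) by the converse in Lemma~\ref{lm:tri}(b). For a pair meeting both parts, (P3) says $\alpha(a'_i)=0$, which holds. So $(ta',td')$ is a point of $P_{A|B}$, with $d_{pq}=t$.

Conversely, let $(a,d)$ be a point of $P_{A|B}$ and put $t=d_{pq}$. By \eqref{eq:split}, $d_{ij}\sim d_{iq}\sim t$ for $i\in A$ and $j\in B$. Hence $t$ divides all differences, and by (P3) all scales. The family $(a',d')=(a/t,d/t)$ lies in $P_I=P'_I$, so it restricts to points of $P'_A$ and $P'_B$. Since $d'_{pq}=1$, Lemma~\ref{lm:tri}(b) gives $\alpha(d'_{ij})=z_i-z_j$. For $i\in A$ and $j\in B$ the section $d'_{ij}$ is a unit, so it equals $z_i-z_j$. We obtain a point of $U$, and the two constructions are mutually inverse.

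\emph{Conclusion.} The functor $P_I$ is a Zariski sheaf with an open cover by representable functors, so it is representable. By induction each $P_{A|B}=\rho^{-1}(Y_{A|B})$ is separated. Thus $\rho:P_I\to\bigcup Y_{A|B}$ is separated, and so is $P_I$. Products of charts of $P'_A$ and $P'_B$ with $\LL$ give the required charts. The last assertion also follows by induction, since all differences are units exactly when $t$ and the differences $d'$ within $A$ and $B$ are.
\end{proof}

\section{Analytification and framed little disks}

\subsection{The homotopy type of $P_I^{an}$}

By Lemma~\ref{lm:tri}(b), a point of $C_I$ together with scales satisfying $\alpha(a_i)=0$ is a point of $P_I$. This gives a map
\[ \iota:C_I\times\ptlog^I\to P_I. \]
For $|I|\ge2$ it is the inclusion of the open locus where all differences are units.

\begin{lm}\label{lm:interior}
The map $\iota^{an}:C_I(\cc)\times(S^1)^I\to P_I^{an}$ is a homotopy equivalence. Its image is dense if $|I|\ge2$.
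\end{lm}

\begin{proof}
For $n=|I|\le1$ it is the identity of a point or the inclusion $\{0\}\times S^1\subset\rr_{\ge0}\times S^1$. For $n\ge2$, Proposition~\ref{prop:charts} covers the Hausdorff space $P_I^{an}$ by finitely many open subsets of $\rr_{\ge0}^{n-1}\times(S^1)^{2n-1}$. So it is a metrizable topological manifold with boundary, and $\iota^{an}$ is the inclusion of its interior. The boundary of such a manifold has a collar \cite{brown}, and the lemma follows.
\end{proof}

\subsection{Separating directions}

Write $\theta_{ij}=\arg d_{ij}:P_I^{an}\to S^1$, and let $\langle z,w\rangle=\mathrm{Re}(z\bar w)$ be the Euclidean inner product on $\cc$.

\begin{defi}\label{def:W}
Let $W_I\subset FLD_I\times P_I^{an}$ be the space of pairs $(\varphi,y)$ such that $\omega_i=\arg a_i(y)$ for all $i$, and
\begin{equation}\label{eq:sep}
\langle\varphi_i(z)-\varphi_j(w),\,\theta_{ij}(y)\rangle>0\qquad\text{for all $i\ne j$ and $|z|,|w|<1$.}
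\end{equation}
\end{defi}

\begin{lm}\label{lm:sub}
$W$ is a suboperad of $FLD\times P^{an}$.
\end{lm}

\begin{proof}
It contains the unit, and the condition on $\omega_i$ is multiplicative. Consider two disks of a composite, and use \eqref{eq:comp}. If they were inserted into different disks $i$ and $i'$, their direction is $\theta_{ii'}$, and they inherit \eqref{eq:sep} from the two disks containing them. If they were inserted into the same disk $i$, the two vectors in \eqref{eq:sep} are multiplied by $r_i\omega_i$ and by $\arg a_i=\omega_i$ respectively. Their inner product is therefore multiplied by $r_i>0$.
\end{proof}

\begin{lm}\label{lm:equiv}
Both projections $FLD_I\leftarrow W_I\to P_I^{an}$ are homotopy equivalences.
\end{lm}

\begin{proof}
Condition \eqref{eq:sep} already forces the open disks to be disjoint. So the fiber of $W_I$ over $y\in P_I^{an}$ is the set of $(c,r)\in\cc^I\times\rr^I$ with
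\begin{equation}\label{eq:convex}
r_i>0,\qquad |c_i|+r_i\le1,\qquad \langle c_i-c_j,\theta_{ij}(y)\rangle\ge r_i+r_j.
\end{equation}
This set is convex. We claim it has a point at which all the inequalities are strict. For $|I|\le1$ this is clear. Otherwise, approximating $y$ by a point in the image of $\iota^{an}$ gives a configuration $(z_i)$ in $\cc$ with $\langle z_i-z_j,\theta_{ij}(y)\rangle>0$ for all $i\ne j$. Take $c_i=\epsilon z_i$ and $r_i=\epsilon^2$ for small $\epsilon>0$.

A strict solution of \eqref{eq:convex} at $y$ remains a solution near $y$. A partition of unity combines these local solutions into a section of $W_I\to P_I^{an}$, and straight lines in the fibers retract $W_I$ onto it. So the second projection is a homotopy equivalence.

The retraction is fiberwise, so the base change
\[ \pi:W_I^\circ\to C_I(\cc)\times(S^1)^I \]
of this projection along $\iota^{an}$ is also a homotopy equivalence. By Lemma~\ref{lm:interior}, so is $W_I^\circ\to W_I$. On $W_I^\circ$, the complex numbers $c_i-c_j$ and $d_{ij}$ both have positive inner product with $\theta_{ij}$. Hence $(1-s)(c_i-c_j)+s\,d_{ij}$ is nonzero for $0\le s\le1$. This gives a homotopy from the composite
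\[ W_I^\circ\to W_I\to FLD_I\xrightarrow{\ \kappa\ }C_I(\cc)\times(S^1)^I \]
to $\pi$. The first and last arrows are homotopy equivalences, so the middle one is too.
\end{proof}

Lemma~\ref{lm:operad} and Proposition~\ref{prop:charts} make $P$ an operad in log schemes, and Lemmas~\ref{lm:sub} and~\ref{lm:equiv} compare it with $FLD$. This proves Theorem~\ref{thm:fld}.

\section{Applications}

\subsection{The action on framed disks}

Fix $\Lambda$ and put $G=G(\Lambda)$. Let $\A$ be the opposite of the $\infty$-category of $E_\infty$-algebras over $\Lambda$. Its products are tensor products, and its fiber products are relative tensor products. By the definition of $G$, the functor $X\mapsto C^*(X^{an},\Lambda)$ lifts to a functor
\[ R:\LogSch\to\Fun(BG,\A). \]
Limits and equivalences in the target are detected in $\A$. By the K\"unneth formula, $R$ preserves finite products of log schemes whose analytifications have the homotopy type of finite complexes. These include $\LL$ and, by Lemma~\ref{lm:interior}, the $P_I$, all now taken over $\qq$.

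Thus $R(P)$ is an operad in $\Fun(BG,\A)$, and by Theorem~\ref{thm:fld} its underlying operad in $\A$ is $C^*(FLD,\Lambda)$. The underlying $\Lambda$-modules are perfect. Duality of perfect modules is symmetric monoidal and takes cochains of a finite complex to its chains. Dualizing therefore gives the action of $G$ on the operad $C_*(FLD,\Lambda)$.

\subsection{Removing the framings}

For a monoid $N$, let $\comm_N$ be the operad with spaces $N^I$, whose composition is the first formula of \eqref{eq:comp}. Let $\comm$ be the terminal operad. The scales and the unit of $\LL$ give maps of log operads
\[ P\xrightarrow{\ a\ }\comm_\LL\xleftarrow{\ 1\ }\comm. \]

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Form the fiber product of operads in $\Fun(BG,\A)$,
\[ Q=R(P)\times_{R(\comm_\LL)}R(\comm). \]
It is computed arity by arity, as is any limit of algebras over a colored operad \cite[\S3.2.2]{ha}. To identify its underlying operad, consider the diagram of topological operads
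\[
\begin{array}{ccccc}
P^{an}&\longrightarrow&\comm_{\LL^{an}}&\longleftarrow&\comm\\[2pt]
\uparrow&&\|&&\|\\[2pt]
W&\longrightarrow&\comm_{\LL^{an}}&\longleftarrow&\comm\\[2pt]
\downarrow&&\phantom{\scriptstyle\arg}\downarrow{\scriptstyle\arg}&&\|\\[2pt]
FLD&\overset{\omega}{\longrightarrow}&\comm_{S^1}&\longleftarrow&\comm.
\end{array}
\]
It commutes by the definition of $W$, and the vertical maps are equivalences. So after forgetting the action we may compute $Q$ from the bottom row. The strict fiber product of that row is $LD$, which gives a map of operads $C^*(LD,\Lambda)\to Q$ in $\A$. In arity $I$ it is the map of algebras
\[ C^*(FLD_I,\Lambda)\otimes_{C^*((S^1)^I,\Lambda)}\Lambda\longrightarrow C^*(LD_I,\Lambda). \]
This is an equivalence by the K\"unneth formula, because $FLD_I=LD_I\times(S^1)^I$. Hence $G$ acts on the cooperad of algebras $C^*(LD,\Lambda)$, and by duality on the operad $C_*(LD,\Lambda)$.

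Finally, the maps
\[ P_I\xleftarrow{\ \iota\ }C_I\times\ptlog^I\longrightarrow C_I\times\LL^I\longleftarrow\conf_I\times\LL^I \]
are maps over $\LL^I$, natural in bijections of $I$, and they are equivalences on analytifications. Applying $R$ and taking fibers over $1$ gives $Q_I\simeq R(\conf_I)$. This identifies the action in each arity.
\end{proof}

\subsection{The absolute Galois group}

It remains to recall, as in \cite{ffc}, the homomorphism $\Gamma_\qq\to G(\zz_\ell)$. For $X\in\LogSch$ there are natural maps of $E_\infty$-algebras
\[ C^*_{\text{k\'et}}(X_{\overline\qq},\zz/\ell^r)\to C^*_{\text{k\'et}}(X_\cc,\zz/\ell^r)\to C^*(X^{an},\zz/\ell^r), \]
where the subscript denotes Kummer \'etale cochains. The second map is an equivalence by the comparison theorem of Kato and Nakayama \cite[Theorem 0.2]{kn}. By \cite[Theorem 2.4]{kn}, the $q$th direct image of $\zz/\ell^r$ on the ordinary \'etale site is $\bigwedge^q(M^{gp}/\mathcal O^\times)\otimes\zz/\ell^r(-q)$. These sheaves commute with the extension $\overline\qq\subset\cc$, and ordinary \'etale cohomology is invariant under it, so the first map is an equivalence too.

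The group $\Gamma_\qq$ acts on the left-hand term, naturally in $X$ and $r$. Taking the limit over $r$ gives the homomorphism. Restricting our actions along it completes the proofs of Corollaries~\ref{cor:ld} and~\ref{cor:fld}.

In \cite{ffc}, formality of the two operads is deduced from these actions by the eigenspace argument of Petersen \cite{petersen}. That deduction uses only the action on the operad and its identification in each arity with the action on a configuration space, so it applies here unchanged.

\begin{thebibliography}{99}

\bibitem{berger} C.~Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997).

\bibitem{bm} A.~Beuckelmann and I.~Moerdijk, \emph{A small catalogue of $E_n$-operads}, arXiv:2212.03842.

\bibitem{bhk} P.~Boavida de Brito, G.~Horel and D.~Kosanovi\'c, \emph{An algebro-geometric model for the configuration category}, arXiv:2411.06934.

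\bibitem{brown} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962).

\bibitem{dp} C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem{dpp} C.~Dupont, E.~Panzer and B.~Pym, \emph{Logarithmic morphisms, tangential basepoints, and little disks}, arXiv:2408.13108.

\bibitem{fm} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{gs} J.~Giansiracusa and P.~Salvatore, \emph{Cyclic operad formality for compactified moduli spaces of genus zero surfaces}, arXiv:0911.4430.

\bibitem{hoefel} E.~Hoefel, \emph{Explicit homotopy equivalences between some operads}, arXiv:1110.3116.

\bibitem{kn} K.~Kato and C.~Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\cc$}, Kodai Math. J. 22 (1999).

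\bibitem{ksv} T.~Kimura, J.~Stasheff and A.~Voronov, \emph{On operad structures of moduli spaces and string theory}, Comm. Math. Phys. 171 (1995).

\bibitem{kontsevich} M.~Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem{lindstrom} O.~Lindstr\"om, \emph{Log geometric models for little disks operads in even dimensions}, arXiv:2503.09488.

\bibitem{ha} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{may} J.~P.~May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem{ogus} A.~Ogus, \emph{Lectures on Logarithmic Algebraic Geometry}, Cambridge University Press, 2018.

\bibitem{petersen} D.~Petersen, \emph{Minimal models, GT-action and formality of the little disk operad}, arXiv:1303.1448.

\bibitem{salvatore} P.~Salvatore, \emph{Configuration spaces with summable labels}, Progr. Math. 196 (2001).

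\bibitem{sinha-comp} D.~Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. 10 (2004).

\bibitem{sinha} D.~Sinha, \emph{Operads and knot spaces}, J. Amer. Math. Soc. 19 (2006).

\bibitem{ffc} D.~Vaintrob, \emph{Moduli of framed formal curves}, arXiv:1910.11550.

\bibitem{vaintrob} D.~Vaintrob, \emph{Formality of little disks and algebraic geometry}, arXiv:2103.15054.

\end{thebibliography}
\end{document}
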